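\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\DP[1]{\operatorname{DP}(#1)}
\newcommand\eps{\varepsilon}
\newcommand\case[1]{\smallskip\noindent\framebox{#1}\ }
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\lin{lin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Simplicial Reflexive Polytopes With Many Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simplicial reflexive $d$-polytope with $3d-k$ vertices is shown to be a direct sum of hexagons and a polytope of dimension at most $3k$. Assarf, Joswig, and Paffenholz conjectured this optimal bound for smooth Fano polytopes; we need neither smoothness nor terminality. Their classification for $3d-2$ vertices is extended to non-terminal polytopes, and to terminal polytopes with $3d-3$ vertices. The latter are all smooth, which fails for $3d-4$ vertices.
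\end{abstract}

\maketitle

\section{Introduction}

Let $N\cong\ZZ^d$ be a lattice with dual lattice $M$, and let $P\subset N_\RR$ be a $d$-polytope with vertices in $N$ and the origin in its interior. Each facet $F$ has a \emph{normal} $u_F$, the linear form which equals $1$ on $F$. One calls $P$ \emph{reflexive} if all normals lie in $M$, \emph{simplicial} if all facets are simplices, and \emph{terminal} if every non-zero lattice point of $P$ is a vertex. A facet whose vertices form a basis of $N$ is \emph{unimodular}. If all facets are unimodular, then $P$ is a \emph{smooth Fano polytope}, or \emph{smooth} for short.

The cones over the faces of $P$ define a toric variety $X_P$. In this way the simplicial reflexive polytopes with $n$ vertices correspond to the $\QQ$-factorial Gorenstein toric Fano varieties of Picard number $n-d$; see \cite{CLS}. The following summarizes Theorems~\ref{thm:split} and~\ref{thm:smooth}.

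\begin{theorem*}
Let $P$ be a simplicial reflexive $d$-polytope with $3d-k$ vertices. Then $P$ is a direct sum of del Pezzo hexagons and a polytope of dimension at most $3k$. If $P$ is terminal and $k\le3$, then $P$ is smooth. Neither the bound $3k$ nor the condition $k\le 3$ can be improved.
\end{theorem*}

Casagrande \cite{Cas06} proved $k\ge0$ and settled the case $k=0$. The case $k=1$ is due to {\O}bro \cite{Obro08} for terminal polytopes and to Nill and {\O}bro \cite{NO} in general. Assarf, Joswig, and Paffenholz \cite{AJP} classified the terminal polytopes with $k=2$, found them to be smooth, and conjectured the bound $3k$ for smooth polytopes. Assarf and Nill \cite{AN} obtained the bound $15k^2+37k+1$ in the smooth case. They also predicted the extremal polytopes for the bound $3k$, and suggested that it should hold for all simplicial reflexive polytopes. We confirm both. As an application, Theorem~\ref{thm:two} removes terminality from the classification in \cite{AJP}. Recently He and Nill \cite{HN} extended Casagrande's theorem to the Picard number of varieties which are not $\QQ$-factorial. Our results do not cover that setting; see Remark~\ref{rem:open}.

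We build on {\O}bro's special facets \cite{Obro08} and on Nill's results about vertices at level zero \cite{Nill05}. Detecting bipyramids from the vertex sum is an idea from \cite{AJP}, and the partition of a facet into sets $A,B,C$ comes from \cite{AN}. The main new tool is a projection along certain planes which preserves the class of simplicial reflexive polytopes. It makes an induction on the dimension possible.

\section{Lattice Polytopes}

The \emph{direct sum} $P\oplus Q$ is the convex hull of $P$ and $Q$, taken with respect to the direct sum of their lattices. It is simplicial, reflexive, terminal or smooth exactly if both summands are. We write $\cong$ for lattice equivalence. If $P$ has dimension $d$ and $n$ vertices we put $k(P)=3d-n$; this number is additive under direct sums. The polytope $\{0\}$ is the empty sum, and we regard it as having no vertices.

For a basis $f,g$ of $\ZZ^2$ consider the polygons
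\begin{align*}
P_6&=\conv\{\pm f,\pm g,\pm(f+g)\}, & E&=\conv\{\pm f,\,g,\,f+g,\,-f-2g\},\\
P_5&=\conv\{\pm f,\pm g,\,f+g\}, & E'&=\conv\{\pm f,\,g\pm f,\,-g\}.
\end{align*}
Among the sixteen reflexive polygons \cite[p.~382]{CLS} these are the ones with at least five vertices. The pentagons $E$ and $E'$ are not terminal. For a basis $e,f,g$ of $\ZZ^3$ let $S=\conv(P_6\cup\{e,f-e\})$ be the skew bipyramid over $P_6$. For even $r$ and a basis $f_1,\dots,f_r$ of $\ZZ^r$, the \emph{del Pezzo polytope} $\DP r$ has the vertices $\pm f_1,\dots,\pm f_r$ and $\pm(f_1+\dots+f_r)$. Both $S$ and $\DP r$ are smooth. We call the six polytopes
\[
P_6,\quad P_5,\quad E,\quad E',\quad S,\quad \DP4
\]
\emph{basic}. Two known classifications will be used.

\begin{theorem}[{Nill \cite[Thm.~0.1]{Nill06}}]\label{thm:cs}
A centrally symmetric simplicial reflexive polytope is a direct sum of del Pezzo polytopes and a centrally symmetric reflexive cross polytope (possibly $\{0\}$).
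\end{theorem}

\begin{theorem}[Assarf, Joswig, and Paffenholz \cite{AJP}]\label{thm:ajp}
A terminal simplicial reflexive polytope with $k=2$ is smooth. For some $m\ge 0$ it is $P_5^{\oplus2}\oplus P_6^{\oplus m}$, or $\DP4\oplus P_6^{\oplus m}$, or a proper or skew bipyramid over $P_5\oplus P_6^{\oplus m}$, or a double proper or skew bipyramid over $P_6^{\oplus m}$.
\end{theorem}

A \emph{hexagon of $P$} is a set of six vertices of the form $\pm v,\pm w,\pm(v+w)$. Let $h(P)$ be the number of hexagons of $P$. For instance, $h(S)=1$, although $P_6$ is not a summand of $S$. Here are our results in full.

\begin{theorem}\label{thm:split}
Let $P$ be a simplicial reflexive $d$-polytope with $3d-k$ vertices and $h$ hexagons. Suppose that $P_6$ is not a direct summand of $P$. Then
\[
3h\ \le\ d\ \le\ 2k+h ,
\]
and $d=2k+h$ holds if and only if $P$ is a direct sum of copies of $P_5$, $E$, $E'$, $S$, and $\DP4$. In particular $d\le3k$, with equality if and only if $P\cong S^{\oplus k}$.
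\end{theorem}

\begin{theorem}\label{thm:two}
A simplicial reflexive $d$-polytope with $3d-2$ vertices either is smooth, and thus listed in Theorem~\ref{thm:ajp}, or it is $Q\oplus P_6^{\oplus m}$, where $Q$ is
\begin{enumerate}
\item a reflexive quadrangle, or
\item a simplicial reflexive $3$-polytope with seven vertices, or
\item the direct sum of one of $E,E'$ and one of $P_5,E,E',S$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:smooth}
A terminal simplicial reflexive $d$-polytope with at least $3d-3$ vertices is smooth. If it has exactly $3d-3$ vertices, then it is $Q\oplus P_6^{\oplus m}$, where $Q$ is $S^{\oplus3}$, or $P_5\oplus S^{\oplus2}$, or a smooth Fano polytope of dimension at most $7$ with $k(Q)=3$.
\end{theorem}

The reflexive $3$-polytopes were listed by Kreuzer and Skarke \cite{KS}, and the smooth Fano polytopes up to dimension $7$ by {\O}bro \cite{Obro07}. Together with these lists, which our proofs do not use, Theorems~\ref{thm:two} and~\ref{thm:smooth} are complete classifications in all dimensions. The next example, one of the cross polytopes from \cite{Nill06}, shows that smoothness ends at $3d-3$.

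\begin{example}
Let $Q$ be the standard cross polytope in $\RR^4$, with the lattice $\ZZ^4+\ZZ\cdot\frac12(1,1,1,1)$. The normals $(\pm1,\pm1,\pm1,\pm1)$ are integral on this lattice, and lattice points outside $\ZZ^4$ have $1$-norm at least $2$. So $Q$ is simplicial, reflexive and terminal, but no facet is unimodular. The sums $Q\oplus P_6^{\oplus m}$ have $3d-4$ vertices and cover all even dimensions $d\ge4$.
\end{example}

\section{Toric Varieties}

Direct sums of polytopes correspond to products of varieties. The surface $X_{P_6}$ is the del Pezzo surface of degree six. By Lemma~\ref{lem:hexagon} below, a hexagon of $P$ makes $X_P$ a toric bundle with fiber $X_{P_6}$. Hence our theorems have the following translation.

\begin{corollary}\label{cor:toric}
Let $X$ be a $\QQ$-factorial Gorenstein toric Fano variety of dimension $d$ and Picard number $\rho$.
\begin{enumerate}
\item If $X_{P_6}$ is not a factor of $X$, then $\rho\le5d/3$, with equality only for the powers of $X_S$.
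\item If $X$ is not a toric bundle with fiber $X_{P_6}$, then $\rho\le3d/2$, with equality only for products of copies of $X_{P_5}$, $X_E$, $X_{E'}$, and $X_{\DP4}$.
\item If $X$ is terminal and $\rho\ge2d-3$, then $X$ is smooth.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:open}
We leave open whether (i) holds without $\QQ$-factoriality. The classification certainly changes. Add to $P_6\oplus P_6$ a fifth basis vector $e$ and the point $e'=f+f'-e$, where $f,f'$ are vertices of the two summands. The result is reflexive, has $14$ vertices and is not a direct sum. Up to scaling, $e+e'=f+f'$ is the only relation supported on a facet. So by Eikelberg's formula, see \cite{HN}, the Picard number is $14-1-5=2d-2$.
\end{remark}

\section{Simplicial and Reflexive Polytopes}

From now on $P$ is a simplicial reflexive $d$-polytope and $k=k(P)$. We identify faces with their vertex sets.

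\subsection{Special Facets and Levels}

Let $F=\{e_1,\dots,e_d\}$ be a facet. It is a basis of $N_\RR$, though not necessarily of $N$. We write $v=\sum v_ie_i$ and call $\ell(v)=u_F(v)=\sum v_i$ the \emph{level} of $v$. Let $F_i$ be the neighboring facet which omits $e_i$. Its new vertex $z^i$ is \emph{opposite} to $e_i$. The form $m_i=u_F-u_{F_i}$ lies in $M$, and $m_i(v)=a_iv_i$ for the positive integer $a_i=1-u_{F_i}(e_i)$. For a vertex $v\notin F$ the inequality $u_{F_i}(v)\le1$ reads
\begin{equation}\label{eq:basic}
m_i(v)\ \ge\ \ell(v)-1,\qquad\text{with equality if and only if } v=z^i .
\end{equation}
In particular $v_i\ge\ell(v)-1$. For level zero this gives the following.

\begin{lemma}[{Nill \cite[Lem.~5.5]{Nill05}}]\label{lem:zero}
A vertex $x$ of level $0$ has $x_i<0$ if and only if $x=z^i$, and then $x_i=-1/a_i\ge-1$. Thus no two vertices of level $0$ are negative in the same coordinate.
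\end{lemma}

The non-empty set $\{i\mid x_i<0\}$ is the \emph{block} of $x$. Let $A$ be the union of the blocks of size one, $B$ the union of the larger blocks, and $C$ the set of remaining indices. If there are $d-\delta$ vertices of level $0$, then
\begin{equation}\label{eq:delta}
\delta\ =\ |C|+\sum_{\text{blocks }K}(|K|-1)\ \ge\ |C|+\tfrac12|B| .
\end{equation}
Let $s$ be the sum of all vertices of $P$. Evaluating $\ell(s)$ yields
\begin{equation}\label{eq:k}
k\ =\ \delta+\sum_{\ell(y)\le-2}\bigl(|\ell(y)|-1\bigr)+\ell(s),
\end{equation}
where $y$ runs over vertices. Following \cite{Obro08}, the facet $F$ is \emph{special} if $s_i\ge0$ for all $i$. Special facets exist, and if $s=0$ every facet is special.

\subsection{Exchanging Vertices}

A \emph{triple} $(e,x,p)$ consists of vertices $e,x$ and a point $p=e+ax$, with $a$ a positive integer, which lies in a face containing neither $e$ nor $x$. Let $\sigma$ be the smallest face containing $p$. For the next lemma compare \cite[Prop.~4.1]{Nill05}.

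\begin{lemma}\label{lem:exchange}
No facet contains both $e$ and $x$. Every facet containing $\sigma$ contains one of them, and exchanging it for the other gives a facet.
\end{lemma}

\begin{proof}
A normal $u$ satisfies $u(e)+au(x)=u(p)\le1$, whence the first claim. If $u(p)=1$, then $u(x)\ge0$, so either $u(x)=1$, or $u(x)=0$ and $u(e)=1$. Apply this also to the neighbor which omits $e$ or $x$, respectively.
\end{proof}

For $i\in A$ the point $p^i=e_i+a_iz^i$ has level $1$, non-negative coordinates and $p^i_i=0$. So $(e_i,z^i,p^i)$ is a triple. Let $\sigma_i$ be the support of $p^i$, and draw an arc $i\to j$ for each $j\in\sigma_i$. Along an arc $m_j(z^i)=a_jp^i_j/a_i$ is a positive integer. Hence $a_j\ge a_i$, and equality forces $p^i=e_j$. Consequently $a_i$ is constant on each directed cycle, every index on a cycle has only one outgoing arc, and distinct cycles are disjoint.

Suppose that $I\subseteq A$ contains no cycle. We may exchange $e_i$ for $z^i$ for all $i\in I$, treating $i$ before the members of $\sigma_i$. This produces a facet $F_I$. Evaluating its normal at the $z^i$ gives
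\begin{equation}\label{eq:FI}
u_{F_I}=\ell-\sum_{i\in I}c_im_i,\qquad c_i=1+\sum_{j\in\sigma_i\cap I}c_j\,m_j(z^i).
\end{equation}
So $c_i\ge1$, and $c_i\ge2$ if $\sigma_i$ meets $I$. A vertex $y$ of negative level does not lie in $F_I$, and hence $u_{F_I}(y)\le0$.

We partition $A$ into \emph{units}: every cycle of length two is a unit, and every other index is a unit by itself. For a unit $U$ let $\mu_U(y)$ be the maximum of $0$ and the numbers $-m_i(y)$ with $i\in U$. Put $\mu(y)=\sum_U\mu_U(y)$.

\begin{lemma}\label{lem:depth}
Every vertex $y$ of negative level satisfies $\mu(y)\le|\ell(y)|$.
\end{lemma}

\begin{proof}
From each cycle contained in $\{i\in A\mid y_i<0\}$ delete an index where $|m_i(y)|$ is smallest. Let $I$ be what remains of this set. Then $|\ell(y)|\ge\sum_{i\in I}c_i|m_i(y)|$. A cycle of length at least three retains an index with $c_i\ge2$, which makes up for the deleted one. So the sum is at least $\mu(y)$.
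\end{proof}

For smooth polytopes the next lemma is contained in \cite{AN}.

\begin{lemma}\label{lem:minus1}
Let $y$ be a vertex of level $-1$ with $y_i<0$ for some $i\in A$. Then $y=z^j$ for some $j\in C$, or $y=z^i-p^i$.
\end{lemma}

\begin{proof}
Put $x=z^i$, and assume that $y$ is not opposite to a vertex of $F$. By \eqref{eq:basic} all negative coordinates of $y$ have the form $y_j=-1/a_j$. So $y=x+\sum_{j\ne i}(y_j-x_j)e_j$ has level $0$ for $F_i$. If $j\ne i$ and $y_j<0$, then $y$ is opposite to $e_j$ in $F_i$. This forces $j\in\sigma_i$, since otherwise exchanging $e_i$ in $F_j$ shows that this opposite vertex is $z^j$. As $1/a_j\le x_j$ for $j\in\sigma_i$, we obtain
\[
1=-\ell(y)\ \le\ \frac1{a_i}+\sum_{j\in\sigma_i}x_j\ =\ \frac2{a_i}.
\]
If $a_i=2$, equality holds, and $y=-\frac12(e_i+p^i)=x-p^i$.

Let $a_i=1$, and suppose that $y_j<0$ for some $j\in\sigma_i$. The neighbor of $F_i$ which omits $e_j$ has a normal $\ell-\alpha m_i-\beta m_j$ with $\beta>0$. Evaluating at $e_i$ shows $\alpha\in\ZZ$. Evaluating at $x$ and $y$ gives $\alpha=1+\beta m_j(x)>1$ and $\alpha=2-\beta<2$, which is absurd. So $y_i=-1$ is the only negative coordinate, and $y=-e_i=x-p^i$.
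\end{proof}

\subsection{Hexagons and Bipyramids}

A hexagon of $P$ \emph{splits} if all other vertices lie in a complement of its plane. Let $h_0(P)$ be the number of hexagons which split. In the smooth case the following bundle structure is known from work of Casagrande \cite{Cas03}.

\begin{lemma}\label{lem:hexagon}
Let $H$ be a hexagon. Every facet $F$ meets $H$ in two consecutive vertices, say $e_1,e_2$, and replacing them by any other consecutive pair gives a facet. The indices $1,2$ form a cycle with $a_1=a_2=1$, and
\[
N=\ZZ e_1\oplus\ZZ e_2\oplus(N\cap\lin\{e_3,\dots,e_d\}).
\]
Distinct hexagons are disjoint, and a hexagon which splits is a direct summand $P_6$.
\end{lemma}

\begin{proof}
A normal takes values in $\{0,\pm1\}$ on $H$. So it vanishes on $H$, or it equals $1$ on exactly two consecutive vertices. The second alternative holds for some facet and passes to neighbors, hence it holds for all facets. Lemma~\ref{lem:exchange} lets us move the pair around $H$. The vertices $\pm(e_1-e_2)$ give the cycle, and $a_1=a_2=1$ says that the first two coordinates are integral on $N$. The remaining claims follow, since cycles are disjoint.
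\end{proof}

A triple $(e,x,p)$ is \emph{detachable} if all vertices other than $e$ and $x$ lie in a linear hyperplane $W$.

\begin{lemma}\label{lem:bipyramid}
In this case $P'=P\cap W$ is simplicial and reflexive with $k(P')=k-1$ and $h(P')=h(P)$. Each facet of $P$ consists of a facet of $P'$ and one of $e,x$. If $p=e+x$, then $N=\ZZ e\oplus(N\cap W)$. If $h_0(P)=0$, then $h_0(P')\le1$, and equality implies $P'\cong P_6\oplus Q$ and $P\cong S\oplus Q$ for some $Q$.
\end{lemma}

\begin{proof}
The vertices $e$ and $x$ lie on different sides of $W$, and by Lemma~\ref{lem:exchange} every facet contains exactly one of them. So no edge crosses $W$, and the vertices and facets of $P'$ are as claimed; its normals are restrictions of normals of $P$. A hexagon not contained in $W$ would have at least four vertices outside $W$. If $p=e+x$, the normals of two facets related by the exchange differ by a form which vanishes on $W$ and is $1$ at $e$. This splits the lattice.

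Now let $h_0(P)=0$ and $P'=\conv(H)\oplus Q$ for a hexagon $H$. Adding normals of the two summands shows that each lattice point of $P'$ lies in one of them. If $p$ were in $Q$, then $H$ would split in $P$. So $p\in H$, which determines $H$. By Lemma~\ref{lem:hexagon} some normal has $u(e)=1$ and $u(p)=0$. Thus $au(x)=-1$, so $a=1$ and $P\cong S\oplus Q$.
\end{proof}

\subsection{Projecting Along a Plane}

Let $(e,x,p)$ be a triple, $p=e+ax$, such that $y=x-p$ is a vertex too. Then we call $L=\lin\{p,x\}$ a \emph{reducing plane}. The plane of a hexagon is an example. Let $n_L$ be the number of vertices of $P$ in $L$. Bars denote images in $N_\RR/L$, which carries the lattice $N/(N\cap L)$.

\begin{proposition}\label{prop:project}
\begin{enumerate}
\item No normal of $P$ vanishes on $L$. The polytope $\bar P$ is simplicial and reflexive, and its vertices correspond bijectively to the vertices of $P$ outside $L$. Thus $k(\bar P)=k-6+n_L$.
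\item Let $q\in L^\perp$ be a normal of $\bar P$. The vertices $v$ of $P$ with $q(v)=1$ form a face $\tau$, and $N=\ZZ p\oplus\ZZ x\oplus(N\cap\lin\tau)$. We write $v_L$ for the component of $v$ in $L$.
\item Let $\Lambda_\tau$ be the set of vertices $v\notin\{e,p,x,y\}$ with $q(v)=0$ and $v_L\ne0$. For $v\in\Lambda_\tau$ the set $\tau\cup\{v\}$ is a face, and $v_L\in\{-p,-x,-p-x\}$. We have $|\Lambda_\tau|\le2$. In case of equality $a=1$, the two components $v_L$ are $-p$ and $-x$, and $\tau\cup\Lambda_\tau$ is a facet.
\item We have $n_L\le6$, with equality only if $L$ is the plane of a hexagon.
\end{enumerate}
\end{proposition}

For $d=2$ this is to be read with $q=0$ and $\tau=\emptyset$.

\begin{proof}
The normals of $P$ are the vertices of the polar $P^*$, which is simple. Consider $\pi(u)=(u(p),u(x))$. If a normal has $u(p)=1$ or $u(x)=1$, then $\pi(u)$ is one of the \emph{corners} $(1,0)$, $(1,1)$, $(0,1)$. Its facet then contains $\sigma\cup\{e\}$, $\sigma\cup\{x\}$, or $\{x,y\}$, respectively. Passing to a neighbor drops only one vertex. Hence every edge of $P^*$ at such a normal lies in one of the hyperplanes $u(e)=1$, $u(p)=1$, $u(x)=1$, $u(y)=1$.

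All other normals have $u(p)\le0$ and $u(x)\le0$. Suppose that $\pi(u_F)=(0,0)$. Then $x$ and $y$ have level $0$. For $i$ in the block of $x$ we get $m_i(p)=m_i(x)-m_i(y)\le-1$, so $\sigma\subseteq F_i\setminus\{x\}\subset F$. This contradicts $u_F(p)=0$. Altogether, no edge of $P^*$ has an image which meets the half-open square $[0,1)^2$.

Let $q$ be a vertex of $\bar P^*=P^*\cap L^\perp$, and let $Z$ be the smallest face of $P^*$ containing $q$. Then $\pi$ is injective on $Z$. By the above, $Z$ is two-dimensional and $\pi(Z)\supseteq[0,1]^2$. The corners are vertices of $\pi(P^*)$, so they are the images of vertices $u_{10},u_{11},u_{01}$ of $Z$. Hence
\[
q=u_{10}+u_{01}-u_{11}\in M ,
\]
and $\bar P$ is reflexive. The face $\tau$ dual to $Z$ has $d-2$ vertices, so $\bar P$ is simplicial. For a vertex $v\notin L$ the non-zero lattice point $\bar v$ lies on a facet of $\bar P$. Thus $v$ belongs to some $\tau$, and $\bar v$ is a vertex which is the image of no other vertex. This proves (i). The integral forms $u_{11}-u_{01}$ and $u_{11}-u_{10}$ vanish on $\tau$ and are dual to $p,x$, which gives (ii).

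Let $v\in\Lambda_\tau$. For $u\in Z$ we have $u(v)=u(v_L)$. This is positive, hence equal to $1$, at some vertex of $Z$. So $\tau\cup\{v\}$ is a face, that is, $v$ defines an edge of $Z$. The facets at the corners arise from $\tau$ by adding $\{e,p'\}$, $\{p',x\}$, and $\{x,y\}$, where $\sigma\setminus\tau=\{p'\}$. Since $q(p)=0$, either $p'=p$ or $q(p')<0$. So $v$ lies on none of these facets, and $v_L=-\alpha p-\beta x$ with integers $\alpha,\beta\ge0$.

The edges of the lattice polygon $\pi(Z)$ defined by $y$ and $e$ contain the points $(-1,0)$ and $(1-a,-1)$, respectively. At these points $u(v)$ equals $\alpha$ and $(a-1)\alpha+\beta$. Both values lie in $\{0,1\}$, and at least one is $1$. This leaves the three stated choices for $v_L$. Each of the two points lies on at most one further edge, so $|\Lambda_\tau|\le2$. If equality holds, then the pairs of values are $(1,0)$ and $(0,1)$. This means $a=1$, with components $-p$ and $-x$. The two corresponding edges end in lattice points, so they meet at $(-1,-1)$. This proves (iii). Finally, (iv) follows since all vertices in $L\setminus\{e,p,x,y\}$ belong to $\Lambda_\tau$.
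\end{proof}

A linear relation among vertices of $\bar P$ \emph{lifts} if it holds for the corresponding vertices of $P$.

\begin{lemma}\label{lem:lift}
Let $\bar v^0,\dots,\bar v^4$ be distinct vertices of $\bar P$ with $\bar v^{i-1}+\bar v^{i+1}=\bar v^i$ for $i=1,2,3$, that is, a linear copy of $P_5$.
\begin{enumerate}
\item The relation for $i=2$ lifts. If $n_L=5$, then all three relations lift.
\end{enumerate}
Moreover, the following hold for every reducing plane.
\begin{enumerate}\setcounter{enumi}{1}
\item We have $h(\bar P)\le h(P)$ and $h_0(\bar P)\le h_0(P)$.
\item If $n_L=5$ and $\bar P$ is a direct sum of basic polytopes, then so is $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda^i=v^{i-1}+v^{i+1}-v^i\in L$. By Lemma~\ref{lem:exchange} we can choose $\tau$ containing $v^1$ and $v^2$. Then $q(v^0)=q(v^3)=0$, and $v^0_L=\lambda^1$, $v^3_L=\lambda^2$. Suppose that $\lambda^2\ne0$. If also $\lambda^1\ne0$, then $\tau\cup\{v^0,v^3\}$ is a facet. The vertex $\pm(p-x)=\lambda^1-\lambda^2=v^0-v^3+2v^2-2v^1$ then violates Lemma~\ref{lem:zero}. So $\lambda^1=0$, and likewise $\lambda^3=0$. Now take a facet containing $\tau\cup\{v^3\}$. There $v^0=v^1-v^2$ and $v^4=v^3-v^2$ violate Lemma~\ref{lem:zero}. Hence $\lambda^2=0$.

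It follows that every hexagon of $\bar P$ lifts to a hexagon of $P$. If the former splits, then so does the latter, by taking the preimage of the complement. This proves (ii).

Assume from now on that $n_L=5$. We use the following criterion.
\begin{itemize}
\item[$(\dagger)$] Let $\bar v$ be a vertex of level $0$ for the facet $\bar\tau=\{\bar e_1,\dots,\bar e_{d-2}\}$, with $m_j(\bar v)=1$. Let $\bar z$ be opposite to $\bar e_j$. If $z\in\lin\tau$, or if $\bar z$ has level $0$, then $v\in\lin\tau$.
\end{itemize}
Indeed, otherwise $\Lambda_\tau=\{v,v'\}$ with $v'\in L$, and so $z\in\lin\tau$ in both cases. For the facet $G=\tau\cup\Lambda_\tau$ the vertex $\pm(p-x)=v-v'-\sum\bar v_ie_i$ has level $0$ and coordinate $-1/a_j$ at $e_j$. So it is opposite to $e_j$, and $a_j$ is the same for $G$ and $\bar\tau$. Therefore the normals of the $j$-th neighbors of $G$ and $\bar\tau$ agree on $\lin\tau$. This makes $z$ opposite to $e_j$ in $G$ as well, a contradiction.

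Applied to $v=v^0$ and $z=v^3$, the criterion gives $\lambda^1=0$. By symmetry $\lambda^3=0$, which completes (i).

For (iii) we check that all relations within each summand lift. We know this for $P_6$ and $P_5$. For $S$ only $e+(f-e)=f$ remains; apply $(\dagger)$ at a facet containing $e$ and $f$. For $\DP4$, the vertices opposite to any facet $\{e_1,\dots,e_4\}$ are $\pm(e_1+e_2-e_3-e_4)$ up to relabeling. By $(\dagger)$ the space $\lin\tau$ does not change as we move through the facets of this summand. For $E$ and $E'$, first apply $(\dagger)$ to $\pm f$ at the edge parallel to $f$. This lifts all relations among the first four vertices in the definition. Then apply $(\dagger)$, with $f$ as the $j$-th vertex, to
\begin{align*}
&\text{the edge }\{f,-f-2g\}\text{ of }E, && \bar v=f+g, && \bar z=-f;\\
&\text{the edge }\{f,f+g\}\text{ of }E', && \bar v=-g, && \bar z=g-f .
\end{align*}
So all vertices of $P$ outside $L$ lie in one space $\lin\tau$. By Proposition~\ref{prop:project}(ii), $P$ is the direct sum of $\bar P$ and a reflexive pentagon.
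\end{proof}

\section{Polytopes with $3d-k$ Vertices}

\subsection{The Main Inequality}

The number
\[
\eps(P)\ =\ 2k(P)-\dim P+h(P)+h_0(P)
\]
is additive under direct sums and vanishes on the six basic polytopes.

\begin{proposition}\label{prop:main}
We have $\eps(P)\ge0$, with equality only for direct sums of basic polytopes.
\end{proposition}

\begin{proof}
We use induction on $d$, starting from $d=0$. By additivity we may assume $h_0(P)=0$. If there is a detachable triple, then $\eps(P)=\eps(P')+1-h_0(P')$, and both claims follow from Lemma~\ref{lem:bipyramid}. If there is a reducing plane with $n_L\le5$, then $\eps(P)\ge\eps(\bar P)+2(5-n_L)$ by Proposition~\ref{prop:project} and Lemma~\ref{lem:lift}(ii). Again both claims follow, using Lemma~\ref{lem:lift}(iii). So assume that no triple is detachable, and that every reducing plane is the plane of a hexagon.

\case{The inequality.}
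Let $F$ be a special facet. A cycle $\{1,2\}$ with $a_1=1$ spans a reducing plane, by the triple $(z^2,e_2,e_1)$. So these cycles correspond exactly to the $h=h(P)$ hexagons. Let $V^-$ be the set of vertices of negative level which belong to no hexagon. For a unit $U$ put $s_U=\sum_{i\in U}s_i\ge0$ and $o_U=\sum_{y\in V^-}\mu_U(y)$. We claim that
\begin{equation}\label{eq:unit}
2s_U+o_U\ \ge\
\begin{cases}
1&\text{if $U$ is a single index or comes from a hexagon,}\\
2&\text{otherwise,}
\end{cases}
\end{equation}
and that equality implies $s_U=0$.

In the first case only $o_U=0$ needs attention. If $U=\{i\}$, then no vertex but $z^i$ is negative at $i$. As the triple of $i$ is not detachable, some vertex other than $e_i$ is positive at $i$. Thus $m_i(s)\ge a_i-1+1$, and $s_U\ge1$. If $U$ comes from a hexagon, then its six vertices sum to zero. The other vertices have non-negative integer coordinates on $U$. These do not all vanish, as the hexagon does not split. Again $s_U\ge1$. In the second case $U=\{1,2\}$ with $a_1=a_2\ge2$ and $z^1+z^2=0$. So $m_i(s)\ge a_i-o_U$ for $i\in U$, and $s_U\ge2-o_U$. This proves the claim.

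Next we bound $\sum_Uo_U=\sum_{y\in V^-}\mu(y)$. For $\ell(y)\le-2$, Lemma~\ref{lem:depth} gives $\mu(y)\le|\ell(y)|\le2(|\ell(y)|-1)$. For $\ell(y)=-1$ we have $\mu(y)\le1$. If $\mu(y)=1$, then $y=z^j$ with $j\in C$, because the other alternative in Lemma~\ref{lem:minus1} would put $y$ into a reducing plane. Summing \eqref{eq:unit} over all units we get
\[
|A|-h\ \le\ 2\sum_Us_U+\sum_Uo_U\ \le\ 2\ell(s)+|C|+2\sum_{\ell(y)\le-2}\bigl(|\ell(y)|-1\bigr).
\]
By \eqref{eq:k} and \eqref{eq:delta} the right hand side equals $2k-2\delta+|C|\le2k-|B|-|C|$. Hence $\eps(P)\ge0$.

\case{The case of equality.}
If $\eps(P)=0$, then $\ell(s)=\sum_Us_U=0$, so $s=0$. Thus every facet is special, and all the estimates above are tight for every facet. This means:
\begin{itemize}
\item no vertex has level below $-2$, and those of level $-2$ have $\mu(y)=2$;
\item for each $j\in C$ the vertex $z^j$ has a negative coordinate in $A$.
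\end{itemize}
It follows that $a_i=1$ for $i\in A$. Otherwise $e_i=p^i-a_iz^i$ would violate the second property for the facet $F_i$.

Suppose that $y$ has level $-2$ for some facet $F$. It has no positive coordinate, or its level for a neighbor would be lower still. As $\mu(y)=2$ and $y$ is primitive, we may write $y=-e_1-e_2$, where $1,2\in A$ do not form a cycle. Say $1\notin\sigma_2$. Then $z^2$ has level $0$ and block $\{2\}$ also for $F_1$. For that facet $y=z^1-p^1-e_2$ has level $-1$ and is negative at $e_2$. Since $y\ne-e_2$, Lemma~\ref{lem:minus1} yields a neighbor $G$ of $F_1$ which contains $y$ and $e_2$. Now $e_1=-y-e_2$ has level $-2$ for $G$. By what we just proved, the index of $y$ lies in the set $A$ of $G$. So there is a vertex $p-y$ with $p\in\conv(G\setminus\{y\})$. But $u_F(p)\ge0$, whence $u_F(p-y)\ge2$. This is impossible.

Hence all levels are at least $-1$ for all facets, which says $P=-P$. An $r$-dimensional cross polytope has $\eps\ge r$, and $\eps(\DP r)\ge r-4$. By Theorem~\ref{thm:cs} all summands of $P$ are $\DP4$.
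\end{proof}

\subsection{Splitting Off Hexagons}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Here $h_0(P)=0$, so Proposition~\ref{prop:main} gives $d\le2k+h$ and its equality case. Let $F$ be special. Let $J$ be the set of the $d-2h$ indices which come from no hexagon, and put $\ell_J(v)=\sum_{j\in J}v_j$. Consider a vertex $v\notin F$ in no hexagon, and let $t(v)$ count the hexagons on whose two indices $v$ does not vanish identically. In each of these choose the edge whose normal is largest on the corresponding component of $v$. Lemma~\ref{lem:hexagon} provides a facet $G$ containing these edges and all $e_j$ with $j\in J$. Then $0\ge u_G(v)\ge\ell_J(v)+t(v)$. As no hexagon splits, $\sum_vt(v)\ge h$. Therefore
\[
0\ \le\ \ell_J(s)\ \le\ |J|-h\ =\ d-3h .
\]
The two inequalities give $h\le k$ and $d\le3k$. If $d=3k$, then $d=2k+h$, and $S$ is the only admissible summand $Q$ with $\dim Q=3k(Q)$.
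\end{proof}

Let $L$ be the plane of a hexagon. Write a facet of $P$ as $\tau\cup K$, with $K$ an edge of the hexagon. The average $q$ of $u_{\tau\cup K}$ and $u_{\tau\cup(-K)}$ vanishes on $L$, so $\bar\tau$ is a facet of $\bar P$ with normal $q$. By Lemma~\ref{lem:hexagon} we conclude for such a plane:
\begin{equation}\label{eq:bundle}
\text{if $\bar P$ is smooth, then so is $P$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that $P$ has no summand $P_6$ and is not smooth. If $d=4+h$, then Theorem~\ref{thm:split} gives (iii). Otherwise $3h\le d\le3+h$. For $h=0$ we get (i) or (ii). It remains to exclude $h=1$ and $d\le4$. Projecting along the hexagon gives $k(\bar P)=2$, so $\bar P$ is a quadrangle. By \eqref{eq:bundle} it is not smooth. The list of reflexive polygons shows that its polar then has two consecutive edges of lattice length one.

Let $[q,q']$ be such an edge, with faces $\tau,\tau'$ as in Proposition~\ref{prop:project}. The form $u_{\tau\cup K}-u_{\tau'\cup K}$ vanishes on $L$ and on $\tau\cap\tau'$, so it equals $c_K(q-q')$ for a positive integer $c_K$. From $c_K+c_{-K}=2$ we get $c_K=1$. Thus the forms $u_{\tau\cup K}-q$ vanish on both $\tau$ and $\tau'$, and $\lin\tau=\lin\tau'$. Using both edges we see that the four vertices outside $L$ lie in a plane. So the hexagon splits, a contradiction.
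\end{proof}

\section{Terminal Polytopes with $3d-3$ Vertices}

We now prove Theorem~\ref{thm:smooth}. Its second claim follows from the first and Theorem~\ref{thm:split}, because $3h\le d\le5+h$ implies $d\le7$. So let $P$ be terminal with $k\le3$. We show by induction on $d$ that $P$ is smooth.

\subsection{Reductions}

A coordinate with respect to a facet is \emph{integral} if it takes integer values on $N$. This holds if $a_i=1$. The following fact is standard.

\begin{lemma}\label{lem:four}
A lattice point has either no or at least four non-integer coordinates. So a facet with at least $d-3$ integral coordinates is unimodular.
\end{lemma}

\begin{proof}
Suppose that $v\in N$ has $r>0$ non-integer coordinates. The fractional parts of $v$ and $-v$ are lattice points whose positive levels add up to $r$. By terminality neither level is $1$.
\end{proof}

In every triple $a=1$ and $p$ is a vertex, since for $a\ge2$ the lattice point $e+x$ would lie strictly between $e$ and $p$ in a facet. Let us call the third entry of a triple a \emph{sum vertex}. By Lemma~\ref{lem:exchange}, a facet containing a sum vertex has an integral coordinate.

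Lemma~\ref{lem:four} settles $d\le3$. If some triple is detachable, we are done by Lemma~\ref{lem:bipyramid} and induction. For a reducing plane, $\bar P$ is terminal by Proposition~\ref{prop:project}(ii). So if there is a hexagon, we are done by \eqref{eq:bundle}. Let $h(P)=0$. Then $d\le2k$, and for $d=2k$ the polytope is a sum of copies of $P_5$ and $\DP4$. We are left with $k=3$ and $d\in\{4,5\}$.

\begin{lemma}
If $P$ has a reducing plane $L$, then $P$ is smooth.
\end{lemma}

\begin{proof}
The plane contains the vertices $\pm e,p,x$, and both $p$ and $x$ are sum vertices.

\case{Let $n_L=4$.}
Then $k(\bar P)=1$ and $h(\bar P)=0$, so $d=4$ and $\bar P=P_5$. Let $v^0,\dots,v^4$ lie over $-g,f,f+g,g,-f$. By Lemma~\ref{lem:lift} we have $v^1+v^3=v^2$. A facet which avoids the sum vertices $p,x,v^2$ is, up to symmetry, $\{e,v^0,v^1,v^4\}$. Its $v^0$-coordinate is pulled back from the lattice of $\bar P$. So every facet has an integral coordinate.

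\case{Let $n_L=5$.}
The fifth vertex is not $-p-x$, as its midpoint with $e$ would be $-x$. So the vertices in $L$ can be written $\pm f,\pm g,f+g$. We claim that every facet $G$ has an integral coordinate at one of the vertices of such a pentagon. This is clear if $G$ contains one of the sum vertices $f,g,f+g$. Otherwise, by Proposition~\ref{prop:project}(i), we may assume $-f\in G$. Let $G'$ be the neighbor which omits $-f$. If $u_{G'}(f)=0$, the coordinate at $-f$ is integral. If not, then $f\in G'$, and $G'=\tau\cup\{f,-g\}$ by Lemma~\ref{lem:exchange}. Two exchanges lead to the facets $\tau\cup\{f,f+g\}$ and $\tau\cup\{g,f+g\}$. The differences of these three normals show that the coordinates of $G=\tau\cup\{-f,-g\}$ at $-f$ and $-g$ are integral.

The claim settles $d=4$. For $d=5$, Theorem~\ref{thm:ajp} says that $\bar P$ is a bipyramid over $P_5$. By Lemma~\ref{lem:lift} its base lifts to a second pentagon, disjoint from the first. So every facet has two integral coordinates.
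\end{proof}

From now on there is no reducing plane and no detachable triple, and $F$ is a special facet. For $i\in A$ write $z^i=e_{\phi(i)}-e_i$. A \emph{source} is an index in $A\setminus\phi(A)$. Let $Y$ be the set of vertices of level $-1$. We collect five rules.

\begin{itemize}
\item[(R1)] A vertex in $Y$ with a negative coordinate in $A$ is $z^j$ for some $j\in C$.
\item[(R2)] For $i\in A$ let $\iota_i$ be the sum of the positive $i$-th coordinates of all vertices outside $F$. Then $\iota_i=s_i+\sum_{\ell(y)<0}\max(0,-y_i)\ge1$.
\item[(R3)] For $i\in A$, neither $-e_i$ nor $-e_i-e_{\phi(i)}$ is a vertex.
\item[(R4)] Let $F$ be unimodular, let $j$ lie in the block of $x$, and let $y\in Y$ have $y_j<0$. Then $y_l<x_l$ for some $l$. Each such $l$ lies outside the block, $y_l=x_l-1$, and $y$ is opposite to $e_l$ in $F_j$. If $l\notin C$, then $z^l_j>0$.
\item[(R5)] Let $F$ be unimodular, and let $x$ have a block $K$ of size two and positive coordinates only in $A$. At most one $y\in Y$ has all its negative coordinates in $K$. If it exists, then $y=-e_j$, and $x$ has two positive coordinates, both in $\phi^{-1}(j)$.
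\end{itemize}

Here (R1) is Lemma~\ref{lem:minus1}. The equation in (R2) computes $s_i$, and if both sides vanished the triple of $i$ would be detachable. In (R3), a vertex $-e_i$ would give a reducing plane, and $-e_i$ is the midpoint of $z^i$ and $-e_i-e_{\phi(i)}$. In (R4), \eqref{eq:basic} shows that $y$ has coordinates at least $-1$ on the block. So $y=x+\sum_{l\ne j}(y_l-x_l)e_l$ has level $0$ for $F_j$. Now apply Lemma~\ref{lem:zero}, noting that $z^l$ keeps its coordinates in $F_j$ if $z^l_j=0$. In (R5), rule (R4) gives an $l\in A$ with $\phi(l)=j$ for every $j$ with $y_j<0$. So $y=-e_j$, and (R4) then applies to all $l$ with $x_l>0$.

\begin{lemma}
The map $\phi$ has no cycle. In particular $\delta\ge1$.
\end{lemma}

\begin{proof}
A cycle of length two would span a reducing plane. Let $Z$ be a cycle of length $r\ge3$, and put $\zeta(v)=\sum_{i\in Z}v_i$. By \eqref{eq:FI} the normals of the $r$ facets $F_{Z\setminus\{j\}}$ have the average $\ell-\frac{r-1}2\zeta$. Suppose that a vertex $y$ of negative level has $-\zeta(y)\ge|\ell(y)|$. Then $r=3$, and $y$ has level $0$ for all three facets. These equations force its three coordinates on $Z$ to agree, so $\zeta(y)\le-3$. But $\zeta$ is the $e_j$-coordinate for $F_{Z\setminus\{j\}}$, contradicting Lemma~\ref{lem:zero}.

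Hence $|\ell(y)|-1\ge-\zeta(y)$ for all such $y$. With $\ell(s)\ge\zeta(s)$, equation \eqref{eq:k} gives $3\ge\delta+r+\sum_{\ell(x)=0}\zeta(x)$, where all $\zeta(x)\ge0$. So $\delta=0$, $r=3$, and $\phi$ maps the set of the one or two remaining indices to itself. This is impossible.
\end{proof}

\subsection{Special Facets with $\delta=1$}

Here $F$ is unimodular by Lemma~\ref{lem:four}, and $d-2\ge2$ vertices have negative level. By \eqref{eq:delta} there are two cases.

\case{Let $C=\{j\}$ and $B=\emptyset$.}
For a vertex $y$ of negative level let $\gamma(y)$ be $y_j$ plus the sum of its positive coordinates at sources. Applying \eqref{eq:FI} to $\{i\in A\mid y_i<0\}$ shows $\gamma(y)\le0$, with strict inequality if $y$ is positive at any other index of $A$. There are at least $|\phi^{-1}(j)|$ sources. So (R2) and $0\le s_j=1+|\phi^{-1}(j)|+\sum_yy_j$ give $\sum_y\gamma(y)\ge-1$. Hence $\gamma(y)=0$ for some $y$.

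The set $I=\{i\in A\mid y_i\le0\}$ satisfies $\phi(I)\subseteq I\cup\{j\}$. By \eqref{eq:FI} we have $u_{F_I}(y)\ge\gamma(y)=0$, so $y$ has level $0$ for $F_I$. Its $e_j$-coordinate there is $y_j+\sum_{i\in I}y_i=y_j+\ell(y)$, and this is at least $-1$. Thus $y_j=0$ and $\ell(y)=-1$. Then $y$ has no positive coordinate, so $y=-e_i$ with $i\in A$. This contradicts (R3).

\case{Let $B=\{3,4\}$ and $C=\emptyset$.}
Let $x$ be the vertex with block $B$. By (R1) and (R5) we have $|Y|\le1$. In case of equality we may assume $Y=\{-e_3\}$, $x=e_1+e_2-e_3-e_4$, and $\phi(1)=\phi(2)=3$.

Suppose that this happens for $d=4$. The last vertex is $y=s-e_1-e_2-e_3$, and $s\in\{0,e_1,\dots,e_4\}$ since $\ell(y)\le-2$. Rule (R3) excludes $s=e_1,e_2$. Otherwise, for $F_{\{1,2\}}$ the vertex $y$ has level $-1+s_3+s_4$ and $e_3$-coordinate $-3+s_3$, contradicting \eqref{eq:basic}.

So two vertices have level at most $-2$. By \eqref{eq:k} both have level $-2$, and $s=0$. Every facet is special, and none has a vertex of level below $-2$: for $\delta=1$ we have just seen this, and for $\delta\ge2$ it follows from \eqref{eq:k}. So the two vertices have no positive coordinates, and they are of the form $-e_i-e_l$ with $i\ne l$. If $d=5$, then $|Y|=1$ and $\iota_5=0$, contradicting (R2).

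Hence $d=4$, $A=\{1,2\}$, and the two vertices sum to $-e_{\phi(1)}-e_{\phi(2)}-(x+e_3+e_4)$. If $\phi(1)=2$ and, say, $\phi(2)=3$, then one of them is $-e_1-e_2$ or $-e_2-e_3$, against (R3). So $1$ and $2$ are sources, and $x=e_1+e_2-e_3-e_4$ by (R2). Again by (R3) we may assume $\phi(1)=3$ and $\phi(2)=4$. The point $-e_1-e_4=x+e_3-2e_1-e_2$ is not a vertex, since by \eqref{eq:basic} both it and $z^1$ would be opposite to $e_1$ in $F_4$. So the two vertices are $-e_1-e_2$ and $-e_3-e_4$. The nine vertices now form the three triples
\[
(e_1,z^1,e_3),\qquad(e_2,z^2,e_4),\qquad(-e_1-e_2,\,x,\,-e_3-e_4).
\]
By Lemma~\ref{lem:exchange} every facet contains a sum vertex. So $P$ is smooth.

\subsection{Special Facets with $\delta\ge2$}

We may now assume $\delta\ge2$ for all special facets. If they all have $\delta=3$, then \eqref{eq:k} shows $s=0$ and $P=-P$. The cross polytope in Theorem~\ref{thm:cs} then has dimension at most $3$, and $P$ is smooth. So let $F$ be special with $\delta=2$. By \eqref{eq:k} there are two types.
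\begin{itemize}
\item[(I)] The sum $s$ is a vertex of $F$, all levels are at least $-1$, and $|Y|=d-1$.
\item[(II)] We have $s=0$, one vertex $w$ has level $-2$, and $|Y|=d-2$.
\end{itemize}
In type (II) every facet has at most one vertex of level below $-1$, and that level is $-2$. In particular $w$ has no positive coordinate. Let $T$ be the support of $s$ or $w$, respectively. For $i\notin T$ the facet $F_i$ is special of the same type, with the same $w$. Hence
\begin{equation}\label{eq:T}
m_i(v)\le\ell(v)+1\qquad\text{for $i\notin T$ and all vertices $v$ of level $0$ or $-1$.}
\end{equation}
So the vertices in $Y$ are positive only on $T$. By terminality, those without a positive coordinate have the form $-e_i$.

\begin{lemma}\label{lem:unimodular}
Every special facet $F$ with $\delta=2$ is unimodular.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:four} and \eqref{eq:delta}, we have $C=\emptyset$, there are vertices $x,x'$ with blocks $\{1,2\},\{3,4\}$, and $a_1,\dots,a_4\ge2$. Each $y\in Y$ has $y_1,\dots,y_4\ge-\frac12$, and $y_5\ge0$ if $d=5$. So $y$ has a positive coordinate. In type (I), with $s=e_i$, the values $m_i(v)$ for the vertices $v\notin F$ sum to zero. But at least three are positive, and the only negative one is $-1$.

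So we are in type (II). If $y_i>0$, then $y$ is the only vertex below level $-1$ for $F_i$. Hence $m_i(y)=1$ and $a_i\le2$. From $\ell(y)=-1$ we now get
\[
y=e_i-\tfrac12(e_1+e_2+e_3+e_4)\qquad\text{and}\qquad a_1=\dots=a_4=2 .
\]
Lemma~\ref{lem:four} then forces $x=-x'=\frac12(e_3+e_4-e_1-e_2)$. If $d=5$, then $w_5\le-1$ by (R2), so $w=-e_5-e_l$ by terminality. As $|Y|=3$, the coordinate $s_1$ is not an integer, which is absurd.

Let $d=4$ and $Y=\{y,y'\}$, say with $y=x-e_3$. Both vertices have level $0$ for $F_1$ or for $F_2$. So $y'_3\ge x_3$ by Lemma~\ref{lem:zero}, which means $y'=x-e_4$. Two exchanges in $F_1$ give the facet $\{x,e_2,y,y'\}$. There $w=-e_3-e_4=y+y'-2x$ violates Lemma~\ref{lem:zero}.
\end{proof}

Thus $|T|=1$ in type (I), while $|T|=2$ and $w=-\sum_{i\in T}e_i$ in type (II).

\begin{lemma}\label{lem:blocks}
Every special facet $F$ with $\delta=2$ has $C=\emptyset$ and two blocks of size two. Moreover $A\subseteq T$, and $\iota_i=1$ for $i\in A$.
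\end{lemma}

\begin{proof}
Call $j\in C$ \emph{isolated} if only $e_j$ and $z^j$ have a non-zero $j$-th coordinate. For $j\in C\setminus T$ we have $z^j\in Y$, and $a_j=2$ because $F_j$ is unimodular. So $j$ is isolated by \eqref{eq:basic} and \eqref{eq:T}.

Now let $1\in C\cap T$, and let $T=\{1,2\}$ in type (II). We claim that $z^1$ is $w$ or $-e_1$. Otherwise $z^1\in Y$ has a positive coordinate. Then the type is (II) and $z^1_2=1$, so $z^1=e_2-e_1-e_l$ for some $l\ne2$. For $l=1$ the midpoint of $z^1$ and $e_2$ violates terminality. For $l\ne1$ the vertex $w=z^1+e_l-2e_2$ violates Lemma~\ref{lem:zero} in $F_1$. This proves the claim.

Suppose in addition that $A\cap T\ne\emptyset$, so the type is (II) and $2\in A$. Then $z^1\ne-e_1$. Otherwise $w=z^1-e_2$ and $z^2$ would both be opposite to $e_2$ in $F_1$, as $\phi(2)\ne1$ by (R3). So $z^1=w$ and $a_1=3$, and the index $1$ is isolated by \eqref{eq:basic} and $s_1=0$. Hence, if $A\cap T\ne\emptyset$, all of $C$ is isolated.

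\case{Let $|C|=2$.}
Then $B=\emptyset$ and $A\ne\emptyset$. By (R2) and \eqref{eq:T} every source lies in $T$. So $C$ is isolated and $\phi(A)\subseteq A$. This produces a cycle.

\case{Let $C=\{j\}$.}
Then $B$ is one block of size two, and $|A|=d-3$. If $j\in T$, then no vertex in $Y$ is negative on $A$, so $A\subseteq T$ by (R2). Thus $j$ is isolated in any case. By (R1) and (R5), the set $Y\setminus\{z^j\}$ has at most one element, and none if $|A|=1$. This contradicts $|Y|\ge d-2$.

\smallskip
So $C=\emptyset$. Now (R1) and (R2) give $A\subseteq T$ and $\iota_i=1$. A vertex with a block of size three would contribute $3$ to $\sum_{i\in A}\iota_i\le2$.
\end{proof}

Relabel so that $x$ and $x'$ have the blocks $\{1,2\}$ and $\{3,4\}$. No $y\in Y$ is negative in both blocks. Indeed, if $y_1,y_3<0$, then (R4) with $(j,l)=(1,3)$ gives $x'_1>0$, while $(j,l)=(3,1)$ gives $x'_1=0$. So $Y$ is the disjoint union of sets $Y_{12}$ and $Y_{34}$. The possible members of $Y_{12}$ are $-e_1$, $-e_2$, and $e_i-e_1-e_2$ with $i\in T$, and similarly for $Y_{34}$.

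\case{Let $d=5$.}
Then $5\in T$, $\iota_5=1$, and $|Y|\ge3$. Suppose first that $x$ or $x'$ is positive at $5$, say $x=e_3+e_5-e_1-e_2$. Then (R4) gives $Y_{12}\subseteq\{-e_{\phi(5)}\}$ and $Y_{34}\subseteq\{-e_3\}$, which is too few.

So we may assume $y=e_5-e_1-e_2\in Y$. By (R4) we have $x=-x'=e_3+e_4-e_1-e_2$, and $y$ is opposite to $e_3$ and $e_4$ in both $F_1$ and $F_2$. Hence $Y_{12}=\{y\}$. At most one $i\in\{1,2\}$ lies in $T$, and by (R4) a vertex $e_i-e_3-e_4$ excludes both $-e_3$ and $-e_4$. So $Y=\{y,-e_3,-e_4\}$, and the type is (II). But then $w=-e_5-e_{\phi(5)}$, contradicting (R3).

\case{Let $d=4$.}
Suppose that $y=e_3-e_1-e_2\in Y$. Then $3\in T$, so we may assume $1\notin T$. By (R4) we have $y=x-e_3$ or $y=x-e_4$. So $F_1$ has a block of size one, contradicting Lemma~\ref{lem:blocks}. By symmetry $Y\subseteq\{-e_1,\dots,-e_4\}$. As $|Y|\ge2$, rule (R4) gives $x=-x'=e_3+e_4-e_1-e_2$.

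In type (II) two possibilities remain up to symmetry:
\begin{align*}
Y&=\{-e_1,-e_2\}, & w&=-e_3-e_4, & u&=(-1,1,1,-2);\\
Y&=\{-e_1,-e_3\}, & w&=-e_2-e_4, & u&=(1,-2,-1,1).
\end{align*}
In each the linear form $u$ is at most $1$ on all vertices and equals $1$ on five of them. So $P$ would not be simplicial.

In type (I) all vertices are among $\pm e_1,\dots,\pm e_4,\pm x$. Any four linearly independent vectors from this list form a lattice basis, so $P$ is smooth. This completes the proof of Theorem~\ref{thm:smooth}.\qed

\begin{thebibliography}{99}

\bibitem{AJP}
B.~Assarf, M.~Joswig, and A.~Paffenholz, \emph{Smooth Fano polytopes with many vertices}, Discrete Comput. Geom. \textbf{52} (2014), 153--194, arXiv:1209.3186.

\bibitem{AN}
B.~Assarf and B.~Nill, \emph{A bound for the splitting of smooth Fano polytopes with many vertices}, J. Algebraic Combin. \textbf{43} (2016), 153--172, arXiv:1409.7303.

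\bibitem{Cas03}
C.~Casagrande, \emph{Toric Fano varieties and birational morphisms}, Int. Math. Res. Not. (2003), no.~27, 1473--1505.

\bibitem{Cas06}
C.~Casagrande, \emph{The number of vertices of a Fano polytope}, Ann. Inst. Fourier (Grenoble) \textbf{56} (2006), 121--130.

\bibitem{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, Amer. Math. Soc., 2011.

\bibitem{HN}
Z.~He and B.~Nill, \emph{Gorenstein toric Fano $d$-varieties have Picard ranks at most $2d$}, 2026, arXiv:2611.21074.

\bibitem{KS}
M.~Kreuzer and H.~Skarke, \emph{Classification of reflexive polyhedra in three dimensions}, Adv. Theor. Math. Phys. \textbf{2} (1998), 853--871.

\bibitem{Nill05}
B.~Nill, \emph{Gorenstein toric Fano varieties}, Manuscripta Math. \textbf{116} (2005), 183--210.

\bibitem{Nill06}
B.~Nill, \emph{Classification of pseudo-symmetric simplicial reflexive polytopes}, Contemp. Math., vol.~423, Amer. Math. Soc., 2006, pp.~269--282.

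\bibitem{NO}
B.~Nill and M.~{\O}bro, \emph{$\QQ$-factorial Gorenstein toric Fano varieties with large Picard number}, Tohoku Math. J. (2) \textbf{62} (2010), 1--15.

\bibitem{Obro07}
M.~{\O}bro, \emph{An algorithm for the classification of smooth Fano polytopes}, 2007, arXiv:0704.0049.

\bibitem{Obro08}
M.~{\O}bro, \emph{Classification of terminal simplicial reflexive $d$-polytopes with $3d-1$ vertices}, Manuscripta Math. \textbf{125} (2008), 69--79.

\end{thebibliography}
\end{document}
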